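\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{tikz}
\newcommand{\E}{\mathbb{E}}
\newcommand{\head}[1]{\par\vspace{.4cm}\textbf{#1:}}

\begin{document}

\title[Ray lengths in the half--Gilbert tessellation]{A short derivation of the ray--length law in the half--Gilbert tessellation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the half--Gilbert tessellation, rays grow east or south from the points of a Poisson process and stop on meeting one another. Burridge, Cowan and Ma found the first two moments of the ray length by means of stopping sets, an integral equation and Kummer's functions. We obtain the whole Laplace transform, for any proportion of horizontal rays, by taking the expectation of one telescoping sum and multiplying by an integrating factor. The only probabilistic tool is the Mecke formula, and the only special function needed is the gamma function. All moments, and the Cowan--Ma recurrence, follow in a few lines.
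\end{abstract}

\section{Introduction}

Scatter \emph{seeds} in the plane according to a Poisson process of intensity $\lambda$. Mark them independently, as $H$--type with probability $q\in(0,1)$ and as $V$--type otherwise. At time zero every $H$--seed sends a ray east and every $V$--seed sends a ray south, all at unit speed. A ray stops on reaching a point through which another has already passed. Together with a system of west and north rays, which ignores the first system, this forms the \emph{half--Gilbert} tessellation. We study the final length $L$ of a \emph{test ray}, grown from an extra $H$--seed at the origin $O$. For south rays, replace $q$ by $1-q$.

The model descends from Gilbert's \cite{gil}, through the rectangular version of Mackisack and Miles \cite{mm}, in which all four directions interact. For that version there are tail bounds \cite{et}, but we know of no exact mean. The half model was introduced by Cowan and Ma. Its main analytic result, due to Burridge, Cowan and Ma \cite{bcm}, is the evaluation of $\E(L)$ and $\E(L^2)$ when $q=\tfrac12$, the second in terms of a numerically computed double integral. Burridge and Cowan \cite{bc13} then found the moment generating function for all $q$, and from it the first few moments as polynomials in a ratio of gamma functions.

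Both papers use stopping sets \cite{zuy} to reach an integral equation, and convert it to a second--order differential equation. They solve this with confluent hypergeometric functions, discard the growing solution, and fix the remaining constant by integrating the other against an error function. A further article \cite{bc16} extends and simplifies the theory of \cite{bcm}. We have not had access to its text, so our comparisons are with \cite{bcm} and \cite{bc13}.

We shall prove the following, with none of those steps. For $\lambda=1$ and $s>0$,
\begin{equation}\label{main}
 \phi(s):=\int_0^\infty e^{-s\ell}\Pr\{L>\ell\}\,d\ell
 =\frac{\int_0^\infty t^{-q}e^{-st-t^2/2}\,dt}
       {\int_0^\infty (s+t)\,t^{-q}e^{-st-t^2/2}\,dt}.
\end{equation}
For every $\lambda$ and $q$,
\begin{equation}\label{moments}
 \E(L)=\frac{\Gamma(\frac{1-q}{2})}{\sqrt{2\lambda}\;\Gamma(1-\frac q2)},
 \qquad \E(L^2)=\frac2\lambda+2q\,(\E L)^2 .
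\end{equation}
In particular, when $q=\tfrac12$,
\begin{equation}\label{balanced}
 \E(L)=\frac{\pi}{\sqrt\lambda\;\Gamma(\frac34)^2},
 \qquad \E(L^2)=\frac1\lambda\Bigl(2+\frac{\pi^2}{\Gamma(\frac34)^4}\Bigr).
\end{equation}
These moments are those of \cite{bcm,bc13}, and \eqref{main} is another form of the generating function in \cite{bc13}. Our contribution is the proof.

Section \ref{bare} identifies the seed that stops the test ray. It is a static version of the `dead zone' idea of \cite{bcm}, proved here from the blocking rule. Section \ref{balance} proves \eqref{main}, and Section \ref{mom} reads off the moments and the series for the distribution of $L$. An appendix, on which nothing else depends, matches our formulae with the longer expressions printed in \cite{bcm}.

Since lengths scale as $\lambda^{-1/2}$, we take $\lambda=1$ from now on. We also discard the null event that two seeds, $O$ included, share a value of $x$, $y$ or $x-y$.

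\section{Bare seeds and the test ray}\label{bare}

The paths from an $H$--seed $(a,b)$ and a $V$--seed $(x,y)$ cross if $a<x$ and $b<y$. The two rays are due at the crossing at times $x-a$ and $y-b$. So \emph{priority at a crossing belongs to the seed with the larger value of abscissa minus ordinate}.

The $V$--seeds with priority over the test ray are therefore those in the wedge $\Omega=\{(x,y):0<y<x\}$. For $z=(x,y)\in\Omega$, consider the triangle
\[
 T(z)=\{(a,b):\ b>0,\ a<x,\ a-b>x-y\}\subset\Omega .
\]
If $z$ is a $V$--seed, the $H$--seeds with priority over it at a crossing above the axis are exactly those in $T(z)$. Note that $w\in T(z)$ implies $T(w)\subset T(z)$. Call a seed $z\in\Omega$, of either type, \emph{bare} if $T(z)$ contains no seed.

\head{The blocking seed} We claim that, with $\inf\emptyset=\infty$,
\begin{equation}\label{first}
 L=\inf\{x:\ (x,y)\text{ is a bare $V$--seed}\}.
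\end{equation}
The ray from a bare $V$--seed $(x,y)$ reaches the axis unhindered and ahead of the test ray, so $L\leq x$. It remains to show that a seed $z$ which stops the test ray is bare.

Suppose not, and let $w$ be the lowest seed in $T(z)$. Then the ray from some $V$--seed $z'\in T(z)$ attains the height of $w$. Indeed, if $w$ is $V$--type, take $z'=w$. If $w$ is $H$--type, it has priority over $z$ and yet fails to stop it. So its ray was stopped earlier by some $V$--seed $z'$. This $z'$ is above $w$, west of $z$ and has priority over $w$, whence $z'\in T(z)$.

Now $T(z')\subset T(z)$ contains no seed lower than $w$, so the ray from $z'$ continues to the axis. It arrives ahead of the test ray, at an abscissa smaller than $L$. This contradiction proves \eqref{first}.

\head{Sweeping eastwards} For $x\geq0$, put
\[
 Y_x=x-\max\bigl(\{0\}\cup\{a-b:\ (a,b)\text{ is a seed in $\Omega$ with }a<x\}\bigr),
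\]
so that $0\leq Y_x\leq x$. By the definition of $T$, a seed $(x,y)\in\Omega$ is bare exactly when $y\leq Y_x$. The path $Y$ starts at $0$ and rises with slope one, except that at each bare seed $(x,y)$ it drops from $Y_x$ to $y$ (Figure \ref{saw}).

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=1.05]
 \fill[gray!25] (4.8,0)--(6,0)--(6,1.2)--cycle;
 \draw[->] (0,0)--(7,0) node[right]{$x$};
 \draw[dashed] (0,0)--(3.3,3.3);
 \draw[thick] (0,0)--(1.6,1.6)--(1.6,1)--(3,2.4)--(3,.7)--(4.6,2.3)--(4.6,1.7)--(6,3.1)--(6,1.2);
 \draw[->] (6,1.2)--(6,0);
 \foreach \p in {(1.6,1),(3,.7),(4.6,1.7),(5,3)} \draw[fill=white] \p circle (2pt);
 \foreach \p in {(6,1.2),(3.7,2.6),(2.35,2.05)} \fill \p circle (2pt);
 \node[below] at (0,0) {$O$};
 \node[below] at (6,0) {$L$};
 \node[right] at (6,1.2) {$z$};
 \node[right] at (6,3.1) {$Y$};
 \node at (5.62,.27) {\scriptsize $T(z)$};
\end{tikzpicture}
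\caption{\scriptsize\label{saw} The path $Y$, up to the first bare $V$--seed $z$. Open dots are $H$--seeds and filled dots are $V$--seeds. Seeds above the path are not bare.}
\end{figure}

{\sc Remark 1:} \emph{$Y_x$ is the height of the `live zone' of \cite{bcm}. It is also the Rayleigh process of Evans, Pitman and Winter \cite{epw}, who construct it from a planar Poisson process in the same way. We use no result from either paper.}

\section{A balance equation for the ray length}\label{balance}

Let $B$ be the set of bare seeds with abscissa at most $L$, and $B_H$ the set of its $H$--type members. Fix $s>0$, and for $t\geq0$ define
\[
 F(t)=\E\int_0^L e^{-sx-tY_x}\,dx .
\]
Then $F(0)=\phi(s)$ and $0\leq F\leq1/s$. Because $0\leq Y_x\leq x$, we may differentiate under the integral and the expectation, so $F$ is continuously differentiable on $[0,\infty)$.

\head{A telescoping sum} Let $t>0$. The bare seeds cut $[0,L]$ into intervals, on each of which $e^{-sx-tY_x}$ decays exponentially at rate $s+t$. So $s+t$ times its integral over one interval is its initial value minus its final value. By \eqref{first}, the intervals begin at $O$ and at the seeds of $B_H$, and end at the seeds of $B$. Summing,
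\begin{equation}\label{tele}
 (s+t)\int_0^L e^{-sx-tY_x}dx+\sum_{(x,y)\in B}e^{-sx-tY_x}
 =1+\sum_{(x,y)\in B_H}e^{-sx-ty}.
\end{equation}
This also holds if $L=\infty$, since $e^{-sx-tY_x}\to0$ as $x\to\infty$.

\head{Taking expectations} The Mecke formula \cite[Theorem 4.1]{lp} states that, for a Poisson process $\eta$ with $\sigma$--finite intensity measure $\nu$ and any measurable $f\geq0$,
\[
 \E\sum_{z\in\eta}f(z,\eta)=\int\E f(z,\eta+\delta_z)\,\nu(dz).
\]
We apply it to the marked seeds in $\Omega$. A seed $(x,y)$ belongs to $B$ when $x\leq L$ and $y\leq Y_x$. Both $Y_x$ and, by \eqref{first}, the event $\{x\leq L\}$ depend only on seeds strictly west of $x$, so adding a seed at $(x,y)$ alters neither. Hence
\begin{align*}
 \E\sum_{B}e^{-sx-tY_x}&=\E\int_0^L\!\!\int_0^{Y_x}e^{-sx-tY_x}\,dy\,dx=-F'(t),\\
 \E\sum_{B_H}e^{-sx-ty}&=q\,\E\int_0^L\!\!\int_0^{Y_x}e^{-sx-ty}\,dy\,dx
   =q\,\frac{F(0)-F(t)}{t}.
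\end{align*}
The expectation of \eqref{tele} is thus
\begin{equation}\label{bal}
 (s+t)F(t)-F'(t)=1+q\,\frac{F(0)-F(t)}{t}.
\end{equation}

\head{The integrating factor} Let $g(t)=t^{-q}e^{-st-t^2/2}$, so that $g'=-(s+t+q/t)g$. Equation \eqref{bal} says that
\[
 \frac{d}{dt}\Bigl[g(t)\bigl(F(t)-F(0)\bigr)\Bigr]=g(t)\bigl[(s+t)F(0)-1\bigr].
\]
The bracket on the left is $O(t^{1-q})$ as $t\to0$, and it tends to zero as $t\to\infty$ because $F$ is bounded. So the right--hand side integrates to zero over $(0,\infty)$. As $F(0)=\phi(s)$, this is \eqref{main}.

{\sc Remark 2:} \emph{The equations in \cite{bcm,bc13} take the starting height of $Y$ as their variable. Transforming in its current height lowers the order to one, and the resulting equation never has to be solved. Finding an unknown boundary value from the regularity of a transform is an old device in queueing theory; see, for example, Tak\'acs \cite{tak}.}

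\section{Moments and the Cowan--Ma recurrence}\label{mom}

Write $I_k(s)=\int_0^\infty t^{k-q}e^{-st-t^2/2}dt$ and $J=sI_0+I_1$, so that $\phi=I_0/J$. These functions are smooth on $[0,\infty)$, with $J>0$ and $I_k'=-I_{k+1}$. The substitution $u=t^2/2$ gives
\[
 I_k(0)=2^{(k-1-q)/2}\,\Gamma\bigl(\tfrac{k+1-q}{2}\bigr).
\]

\head{The first moment} Letting $s\downarrow0$ in \eqref{main}, monotone convergence gives $\E(L)=I_0(0)/I_1(0)$. This is the first formula in \eqref{moments}.

\head{The second moment} Integrating the derivative of $t\,g(t)$ over $(0,\infty)$ gives $(1-q)I_0=sI_1+I_2$. Therefore $J'=I_0-sI_1-I_2=qI_0$, and
\begin{equation}\label{ric}
 -\phi'=\frac{I_1}{J}+\frac{qI_0^2}{J^2}=1-s\phi+q\phi^2 .
\end{equation}
By monotone convergence again, $\E(L^2)=-2\phi'(0)=2+2q(\E L)^2$. This completes the proof of \eqref{moments}, and \eqref{balanced} follows from $\Gamma(\frac14)\Gamma(\frac34)=\pi\sqrt2$. Numerically, \eqref{balanced} gives $2.092099$ and $6.37688$ at $\lambda=1$, as in \cite{bcm}.

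\head{Higher moments} In the same way, $c_{k+1}:=\E(L^{k+1})/(k+1)!$ is finite and is the Taylor coefficient of $(-s)^k$ in $\phi$. With $c_0=1$, equation \eqref{ric} yields
\[
 (k+1)\,c_{k+2}=c_k+q\sum_{j=1}^{k+1}c_j\,c_{k+2-j},\qquad k\geq0 .
\]

\head{The recurrence} Let $h_n$ be the probability that $L>\ell$, given that $n$ seeds of $\Omega$ have abscissa at most $\ell$. By \eqref{first} and scaling, it does not depend on $\ell$. Thus $S(\ell):=\Pr\{L>\ell\}$ equals $e^{-\ell^2/2}A(\ell)$, where $A(\ell)=\sum_{n\geq0}h_n\ell^{2n}/(2^nn!)$.

By uniqueness of Laplace transforms, \eqref{ric} says that $S'(\ell)=-\ell S(\ell)+q\,(S*S)(\ell)$, where $*$ denotes convolution. Equivalently,
\[
 A'(\ell)=q\int_0^\ell e^{x(\ell-x)}A(x)A(\ell-x)\,dx .
\]
Expand the three factors, integrate each term as a beta integral, and compare coefficients of $\ell^{2n-1}$. We obtain the Cowan--Ma recurrence \cite[(1)]{bcm}: $h_0=1$ and
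\[
 h_n=\frac{q\,n!}{(2n)!}\sum_{u+v+w=n-1}
 \frac{2^{n-u-v}\,(2u+w)!\,(2v+w)!}{u!\,v!\,w!}\;h_uh_v,\qquad n\geq1 .
\]

\section{Concluding comment}

The proof rests on the fact that the test ray is always stopped by a seed whose triangle is empty, a condition that can be checked without following any other ray. In the full rectangular model a ray may be blocked from either side, and we know of no substitute for \eqref{first} there.

\section*{Appendix: Agreement with the earlier expressions}

Two formulae in \cite{bcm} contain unevaluated integrals. We check here that they reduce to \eqref{balanced} and \eqref{moments}.

\head{The second moment when $q=\frac12$} With $\gamma=\Gamma(\frac34)$, the value given in \cite{bcm} is $\gamma^{-3}[\pi^{3/2}K+2\gamma(\sqrt{2\pi}+\gamma^2)]$, where
\[
 K=\int_0^\infty\operatorname{erfc}(z)\int_z^\infty\frac{2f(t)f_2'(t)}{W(t)}\,dt\,dz,
 \qquad f(t)=f_2(z)f_1(t)-f_1(z)f_2(t).
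\]
Here $f_1(t)=M(\frac14,\frac12,t^2)$ and $f_2(t)=U(\frac14,\frac12,t^2)$ are Kummer's solutions of $f''=2tf'+f$, and $W=f_1f_2'-f_2f_1'$ is a constant multiple of $e^{t^2}$.

Since $f_2'''=2tf_2''+3f_2'$, the inner integrand is the derivative of $(ff_2''-f'f_2')/W$. This equals $f_2'(z)$ at $t=z$, and vanishes at infinity by the standard asymptotics of $M$ and $U$ \cite[Chapter 13]{as}. So $K=-\int_0^\infty\operatorname{erfc}(z)f_2'(z)\,dz$. Integrating by parts and using $(e^{-z^2}f_2')'=e^{-z^2}f_2$,
\[
 K=f_2(0)+\frac{2}{\sqrt\pi}f_2'(0)=\frac{\sqrt\pi}{\gamma}-\frac{2\sqrt2\,\gamma}{\pi}=0.343146\ldots
\]
Substitution gives $2+\pi^2/\gamma^4$, as required.

\head{The mean for general $q$} Put $a=(1-q)/2$. The appendix of \cite{bcm} states, without proof, that
\[
 \E(L)=\sqrt\pi\,\Bigl[\sqrt2-\frac{q\,\Gamma(a+\frac12)\,G}{2^{q+1/2}\,\pi\,\Gamma(2a)}\Bigr]^{-1}.
\]
The Meijer function value $G$ appearing there is, after cancellation in its defining integral,
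\[
 G=-\frac1{2\pi i}\int_{\operatorname{Re}z=-a/2}
 \Gamma(1+z)\Gamma(a+z)\Gamma(-z)\Gamma(-\tfrac12-z)\,dz .
\]
Barnes' lemma \cite[\S14.52]{ww} states that
\[
 \frac1{2\pi i}\int\prod_{j=1}^2\Gamma(\alpha_j+z)\Gamma(\beta_j-z)\,dz
 =\frac{\prod_{j,k}\Gamma(\alpha_j+\beta_k)}{\Gamma(\alpha_1+\alpha_2+\beta_1+\beta_2)},
\]
along an upward contour separating the poles of the factors $\Gamma(\alpha_j+z)$ from those of the factors $\Gamma(\beta_j-z)$. Our contour differs from such a contour only by the pole at $z=-\frac12$. Adding its residue gives
\[
 G=\frac{2\sqrt\pi}{q}\bigl[\Gamma(a)-\sqrt\pi\,\Gamma(a+\tfrac12)\bigr].
\]
Since $\Gamma(2a)=2^{-q}\Gamma(a)\Gamma(a+\frac12)/\sqrt\pi$, the stated mean equals $\Gamma(a)/(\sqrt2\,\Gamma(a+\frac12))$, which is \eqref{moments}.

\begin{thebibliography}{99}

\bibitem{as} Abramowitz, M. and Stegun, I. A. (1970). \emph{Handbook of Mathematical Functions}. Dover.

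\bibitem{bc13} Burridge, J. and Cowan, R. (2013). The moment generating function for ray lengths in the half Gilbert model with rectangular cells. arXiv:1305.1289.

\bibitem{bc16} Burridge, J. and Cowan, R. (2016). Planar tessellations that have the half-Gilbert structure. \emph{Adv. Appl. Prob.} \textbf{48}, 574--584.

\bibitem{bcm} Burridge, J., Cowan, R. and Ma, I. (2013). Full- and half-Gilbert tessellations with rectangular cells. \emph{Adv. Appl. Prob.} \textbf{45}, 1--19. arXiv:1201.5780.

\bibitem{epw} Evans, S. N., Pitman, J. and Winter, A. (2006). Rayleigh processes, real trees, and root growth with re-grafting. \emph{Probab. Theory Related Fields} \textbf{134}, 81--126.

\bibitem{et} Ewers, E. and Turova, T. (2024). Rectangular Gilbert tessellation. arXiv:2412.04212.

\bibitem{gil} Gilbert, E. N. (1967). Surface films of needle-shaped crystals. In \emph{Applications of Undergraduate Mathematics in Engineering}, ed. B. Noble, Macmillan, 329--346.

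\bibitem{lp} Last, G. and Penrose, M. (2018). \emph{Lectures on the Poisson Process}. Cambridge University Press.

\bibitem{mm} Mackisack, M. S. and Miles, R. E. (1996). Homogeneous rectangular tessellations. \emph{Adv. Appl. Prob.} \textbf{28}, 993--1013.

\bibitem{tak} Tak\'acs, L. (1955). Investigation of waiting time problems by reduction to Markov processes. \emph{Acta Math. Acad. Sci. Hungar.} \textbf{6}, 101--129.

\bibitem{ww} Whittaker, E. T. and Watson, G. N. (1927). \emph{A Course of Modern Analysis}, 4th edn. Cambridge University Press.

\bibitem{zuy} Zuyev, S. (1999). Stopping sets: gamma-type results and hitting properties. \emph{Adv. Appl. Prob.} \textbf{31}, 355--366.

\end{thebibliography}

\end{document}
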